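\documentclass[a4paper,reqno,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\bs}{{\tiny $\blacksquare$}}

\title{\bf Picard's theorem for slice regular functions\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

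\begin{document}
\maketitle

\begin{abstract}
An entire slice regular function of one quaternionic variable can omit a whole real plane. We prove that, over the quaternions and the octonions, an entire function depending on at least two variables omits at most one value, and that a generic one omits none. We then find all entire functions of $n$ quaternionic variables that omit a value: they form one explicit family for each triangulation of a convex $(n+1)$-gon. The same method shows that the zero set of a generic quaternionic function determines it up to a factor depending on the first variable only, and it gives a sharp theorem of Landau type.

\vspace{.5em}
\noindent\emph{2020 MSC:} Primary 30G35; Secondary 32A30, 30D35, 17D05

\noindent\emph{Keywords:} Slice regular functions; Picard's theorem; Zero sets; Quaternions; Octonions; Triangulations
\end{abstract}

\tableofcontents

\section{Introduction}

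Slice regularity extends holomorphy to the quaternions $\HH$ and the octonions $\oo$ in a way that includes the power series $\sum_m x^ma_m$. It is due to Gentili and Struppa \cite{GS,GSo}, and was carried over to real alternative $^*$-algebras by Ghiloni and Perotti \cite{GP1}; see \cite{GSS} for an account. One of the basic questions of the theory is which values an entire function takes.

In one quaternionic variable, nonconstant polynomials are surjective \cite{Niven}, but Picard's theorem fails in its classical form. Bisi and Winkelmann \cite{BW} showed that a nonconstant entire function can omit any prescribed real affine plane, while it cannot omit five points in general position. Ren and Zhao \cite{RZ1} recently proved that the omitted set always lies in a plane. Versions of the big Picard theorem and of the second main theorem have followed \cite{RZ2,HL}.

The theory in several noncommuting variables was founded by Ghiloni and Perotti in \cite{GP}. They proved there that nonconstant polynomials on $\HH^n$ and $\oo^n$ are surjective. Later work on zeros has been concerned mainly with one-sided ideals of polynomials \cite{AP1,AP2,GSV}, whose common zeros are governed by the points with commuting coordinates. To our knowledge, the values of transcendental functions in several variables have not been studied.

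Here we settle the problem of omitted values for $n\geq2$ quaternionic variables. The answer differs both from the one variable theory and from several complex variables.
\begin{enumerate}
\item Over $\HH$ and $\oo$, an entire function that depends on at least two variables omits at most one value (Theorem \ref{thm:picard}). All functions in an open dense set are surjective, and finitely many Taylor coefficients can force surjectivity (Proposition \ref{prop:generic}).
\item Over $\HH$, an entire function has no zeros exactly when it is a product of elementary factors attached to the edges of a triangulation of a convex $(n+1)$-gon (Theorem \ref{thm:class}). The number of families obtained is a Catalan number, and none is redundant.
\item Over $\HH$, the zero set of a generic entire function determines it up to a right factor depending only on $x_1$, and two fibres determine it completely (Theorem \ref{thm:rigid} and Corollary \ref{cor:two}).
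\item On the quaternionic bidisc, one omitted value already gives an inequality between the first Taylor coefficients, with best constant $4/\pi$ (Theorem \ref{thm:landau}).
\end{enumerate}
Over $\oo$ we classify the zero-free functions with real coefficients, where nonassociativity imposes one further condition (Theorem \ref{thm:oct}). We do not classify those with arbitrary octonionic coefficients.

These results come from the zeros whose coordinates do not commute. When $x_2$ runs over a sphere, the functions $f(\cdot,x_2)$ give a family of complex entire functions that depends affinely on the point of the sphere. If $f$ has no zeros, convexity forces a certain meromorphic function to omit a half-line, so that it is constant. This yields a differential equation for $f$. Differentiating the equation in nonreal directions, we find that two ``crossing'' pairs of variables cannot both interact.

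The rest of the Introduction fixes the notation, recalls the zero criterion of the one variable theory and illustrates the results for $n=2,3$. In Section \ref{sec:values} we derive the differential equation and prove Picard's theorem. Section \ref{sec:class} contains the classification theorems. Section \ref{sec:rigid} treats the rigidity of zero sets and the local theorem.

\subsection{Preliminaries}

Throughout, $A$ is $\HH$ or $\oo$, with conjugation $x\mapsto x^c$ and scalar product $\langle x,y\rangle=\RE(xy^c)$. We write $\cS$ for the unit sphere of $\IM(A)$, and $\C_J=\R+\R J$ for $J\in\cS$.

Let $A_\C=A\otimes_\R\C$. The letter $i$ always denotes the central complex unit, and a bar denotes complex conjugation. We extend $x^c$, $\RE$ and $\IM$ to $A_\C$ complex linearly, and $\langle\cdot,\cdot\rangle$ complex bilinearly. Set $N(a):=\langle a,a\rangle=aa^c\in\C$. The identities
\begin{equation}\label{eq:comp}
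N(ab)=N(a)N(b),\qquad \langle ab,c\rangle=\langle b,a^cc\rangle=\langle a,cb^c\rangle
\end{equation}
remain true in $A_\C$. If $N(a)\neq0$, then $a^{-1}:=a^c/N(a)$ satisfies $a^{-1}(ab)=b=(ba^{-1})a$.

We call $f:A^n\to A$ \emph{entire} if it is slice regular in the sense of \cite{GP}. By \cite[\S\S3.8--3.9]{GP}, this means that
\begin{equation}\label{eq:series}
f(x)=\sum_{\ell\in\N^n}x_1^{\ell_1}\big(x_2^{\ell_2}(\cdots(x_n^{\ell_n}a_\ell)\cdots)\big),
\end{equation}
where $a_\ell\in A$ and $\sum_\ell|a_\ell|r^{|\ell|}<\infty$ for all $r>0$. The reader may take this as the definition. Slice regular functions on $\B^n$, where $\B$ is the open unit ball of $A$, are described in the same way with $r<1$.

The \emph{complexification} of $f$ is the holomorphic map
\[
F:\C^n\to A_\C,\qquad F(z):=\sum_\ell z^\ell a_\ell .
\]
It agrees with $f$ on $\R^n$, and every holomorphic map $\C^n\to A_\C$ sending $\R^n$ into $A$ arises in this way. The \emph{slice product} $f\odot g$ is the entire function with complexification $FG$. The function $f$ is \emph{slice preserving} if all $a_\ell$ are real. We write $\partial_j=\partial/\partial z_j$, so that $f$ depends on $x_j$ if and only if $\partial_jF\not\equiv0$. Finally, $V(f)$ is the zero set of $f$.

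\subsection{The one variable zero criterion}

The next lemma is standard for $n=1$; see \cite{GP1} and \cite[Proposition 2.2]{BW}. In that case it accounts for all the zeros. For $n\geq2$ it only detects those with commuting coordinates.

\begin{lemma}\label{lem:sphere}
Let $z=\alpha+i\beta$ with $\alpha,\beta\in\R^n$. Then $N(F(z))=0$ if and only if $f(\alpha+J\beta)=0$ for some $J\in\cS$.
\end{lemma}
\begin{proof}
Write $F(z)=p+iq$ with $p,q\in A$. Then $f(\alpha+J\beta)=p+Jq$ and $N(F(z))=|p|^2-|q|^2+2i\langle p,q\rangle$. If $q=0$, both conditions say that $p=0$. If $q\neq0$, both say that $-pq^{-1}\in\cS$.
\end{proof}

\subsection{Zero-free functions on $\HH^2$ and $\HH^3$}

We state here the first cases of Theorem \ref{thm:class}. The symbols $\psi_{jk}$ stand for entire functions on $\C^2$ with real coefficients, and $U_j$ for the complexifications of zero-free entire functions of one quaternionic variable.

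\paragraph{Two variables.} An entire function $f:\HH^2\to\HH$ has no zeros if and only if
\[
F=e^{\psi_{12}(z_1,z_2)}\,U_2(z_2)\,U_1(z_1).
\]
The order of the last two factors matters. Let $I,J\in\cS$ be orthogonal. If $F=e^{Jz_2}e^{Iz_1}$, then $f$ has no zeros. If $F=e^{Iz_1}e^{Jz_2}$, then $N(F)=1$ as well, but for real $s,t$ we have
\[
f(sI,tJ)=e^{-t}\cosh s-e^{t}\sinh s,
\]
which vanishes when $\tanh s=e^{-2t}$.

\paragraph{Three variables.} An entire function $f:\HH^3\to\HH$ has no zeros if and only if $F$ has one of the forms
\begin{gather*}
e^{\psi_{12}(z_1,z_2)+\psi_{23}(z_2,z_3)+\psi_{13}(z_1,z_3)}\,U_3(z_3)\,U_1(z_1),\\
e^{\psi_{12}(z_1,z_2)+\psi_{23}(z_2,z_3)}\,U_3(z_3)\,U_2(z_2)\,U_1(z_1).
\end{gather*}
They correspond to the two diagonals of a square. For instance, $\sum_m x_1^mx_2^m/m!$ never vanishes, while $\sum_m x_1^mx_2^mx_3^m/m!$ does.

\section{Omitted values}\label{sec:values}

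\subsection{Basic definitions}

Two kinds of substitution preserve the form \eqref{eq:series}: any variables may be given real values, and the \emph{last} variables $x_{k+1},\ldots,x_n$ may be given arbitrary values in $A$. In both cases we get an entire function of the remaining variables. We refer to these substitutions as \emph{freezing}.

If $f\not\equiv0$, then $N(F)\not\equiv0$, because $N(F)=|f|^2$ on $\R^n$. Hence $F^{-1}$ is meromorphic.

\begin{definition}
Let $f\not\equiv0$ and $1\leq j<k\leq n$. The \emph{$(j,k)$-twist} of $f$ is the meromorphic map
\[
K_{jk}(f):=\partial_j\IM\big((\partial_kF)F^{-1}\big).\quad\text{\bs}
\]
\end{definition}

\subsection{Zeros at noncommuting points}

Let $n=2$. For $(z,w)\in\C^2$, $J\in\cS$ and $v\in\IM(A)$, set
\begin{gather*}
F_+:=F(z,w),\qquad F_-:=F(z,\overline w),\qquad P_J:=\tfrac12(1-iJ),\\
\nu_v(z,w):=\langle1+iv,\,F_+F_-^c\rangle .
\end{gather*}
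Note that $P_J^2=P_J$, $P_J^c=P_{-J}=1-P_J$ and $N(P_J)=0$. The function $\nu_v(z,w)$ is holomorphic in $z$ and real affine in $v$.

\begin{lemma}\label{lem:convex}
Let $w=\alpha+i\beta$ with $\alpha,\beta\in\R$.
\begin{itemize}
\item[$(\mathrm{i})$] The complexification of $x_1\mapsto f(x_1,\alpha+J\beta)$ is $P_JF_++P_{-J}F_-$, and
\[
N(P_JF_++P_{-J}F_-)=\nu_J(z,w).
\]
In particular, $f$ has no zeros if and only if no $\nu_J$ with $J\in\cS$ has a zero.
\item[$(\mathrm{ii})$] If $\nu_v(z,w)=0$ for some $v$ with $|v|<1$, then $\nu_J(z,w)=0$ for at least two $J\in\cS$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertion follows from $(\alpha+J\beta)^m=P_Jw^m+P_{-J}\overline w^m$. By \eqref{eq:comp},
\[
N(P_JF_++P_{-J}F_-)=2\langle P_JF_+,P_{-J}F_-\rangle=2\langle P_JF_+,F_-\rangle=2\langle P_J,F_-F_+^c\rangle .
\]
Applying $a\mapsto a^c$ to both arguments of the last product gives $\nu_J$. Lemma \ref{lem:sphere} completes the proof of (i).

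In (ii), the equation $\nu_v(z,w)=0$ defines an affine subspace of $\IM(A)$ of codimension at most two, hence of positive dimension. It meets the open unit ball, so it meets $\cS$ at least twice.
\end{proof}

For $A=\HH$, part (ii) is a form of the Toeplitz--Hausdorff theorem on the convexity of the numerical range of a $2\times2$ matrix. The next proposition is the main tool of the paper.

\begin{proposition}\label{prop:key}
Let $f:A^2\to A$ be entire, and let $(s,t)\in\R^2$ be a point at which neither $f$ nor $K_{12}(f)$ vanishes. There is a disc $D\subset\C$ centred at $t$, on which $N(F(s,\cdot))$ has no zeros, with the following property. For each $w\in D\setminus\R$ there is an uncountable set $Z_w\subset\C$ such that, for all $z\in Z_w$, the elements $F_\pm$ are invertible and $\nu_J(z,w)=0$ for at least two $J\in\cS$.
\end{proposition}
\begin{proof}
Put $R:=F_+F_-^c$ and $M:=\IM(R)/\RE(R)$, and write $w=\alpha+i\beta$. For $\beta=0$ we have
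\[
R=N(F),\qquad \frac{\partial R}{\partial\beta}=i\big((\partial_2F)F^c-F(\partial_2F)^c\big)=2i\IM\big((\partial_2F)F^c\big).
\]
Thus $M$ is real analytic near $(s,t)$, it vanishes for $\beta=0$, and
\[
\frac{\partial M}{\partial z}(s,w)=\beta\,\big(2iK_{12}(f)(s,t)+o(1)\big)\qquad\text{as }w\to t.
\]
Choose $D$ so small that $N(F(s,w))$ and $\RE(R(s,w))$ are nonzero on $D$, and this derivative is nonzero on $D\setminus\R$.

Fix $w\in D\setminus\R$. For some $I\in\cS$, the function $m:=\langle I,M(\cdot,w)\rangle$ is meromorphic on $\C$ and nonconstant. By the classical Picard theorem, it takes the value $i/\tau$ for all $\tau\in(0,1)$ with at most two exceptions. Since $\nu_{\tau I}=(1+i\tau m)\RE(R)$, there are uncountably many $z$ to which Lemma \ref{lem:convex}(ii) applies. We obtain $Z_w$ by removing the countably many zeros of $N(F_+)N(F_-)$.
\end{proof}

\begin{corollary}\label{cor:flat}
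Let $f:A^n\to A$ be entire without zeros, and let $j<k$. Then
\begin{equation}\label{eq:flat}
\partial_j\IM\big((\partial_kf)f^{-1}\big)=0\quad\text{ on }\R^k\times A^{n-k},
\end{equation}
where $\partial_j,\partial_k$ are taken along the real axis. In particular, $K_{jk}(f)\equiv0$.
\end{corollary}
\begin{proof}
Freeze all variables except $x_j$ and $x_k$, and apply Proposition \ref{prop:key} and Lemma \ref{lem:convex}(i).
\end{proof}

\subsection{Picard's theorem}

\begin{theorem}\label{thm:picard}
Let $A$ be $\HH$ or $\oo$, and let $f:A^n\to A$ be an entire function that depends on at least two variables. Then $f$ takes every value in $A$ with at most one exception. Each value that is taken is taken on an unbounded set.
\end{theorem}
\begin{proof}
There are $j<k$ and a real point at which $\partial_jF$ and $\partial_kF$ are both nonzero. Freezing the other variables there, we reduce the first assertion to $n=2$. Suppose that $f$ omits two values, which we may take to be $0$ and $c\neq0$.

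Fix $t\in\R$ with $\partial_2F(\cdot,t)\not\equiv0$. We will show that $F(\cdot,t)$ is constant. Since such $t$ form a nonempty open set, this gives $\partial_1F\equiv0$, a contradiction.

Set $F_0:=F(\cdot,t)$ and $F_1:=F_0-c$. By Lemma \ref{lem:sphere}, $N(F_0)$ and $N(F_1)$ have no zeros. Corollary \ref{cor:flat}, applied to $f$ and to $f-c$, gives
\begin{equation}\label{eq:two}
\partial_2F(\cdot,t)=(\lambda_0+b_0)F_0=(\lambda_1+b_1)F_1,
\end{equation}
where $\lambda_0,\lambda_1:\C\to\C$ are entire and real on $\R$, and $b_0,b_1\in\IM(A)$ are \emph{constant}. Put $\lambda:=\lambda_0-\lambda_1$ and $b:=b_0-b_1$. Then
\begin{equation}\label{eq:solve}
(\lambda+b)F_0=-(\lambda_1+b_1)c,\qquad(\lambda+b)F_1=-(\lambda_0+b_0)c.
\end{equation}
By \eqref{eq:two} and the choice of $t$, we have $\lambda_1+b_1\not\equiv0$, and so $\lambda+b\not\equiv0$.

Suppose first that $b_0$ and $b_1$ are linearly independent. Applying $N$ to \eqref{eq:solve}, we see that the three functions
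\[
\lambda^2+|b|^2,\qquad\lambda_0^2+|b_0|^2,\qquad\lambda_1^2+|b_1|^2
\]
have the same zeros. At such a zero, $\lambda=\lambda_0-\lambda_1$ would give $|b_0-b_1|=\big||b_0|\pm|b_1|\big|$, which is impossible for independent vectors. Hence $\lambda_0$ omits the two values $\pm i|b_0|$, and $\lambda_1$ omits $\pm i|b_1|$. Both are constant, and by \eqref{eq:solve} so is $F_0$.

Suppose now that $b_0,b_1\in\R I$ for some $I\in\cS$. By \eqref{eq:solve} and Artin's theorem, $F_0(s)\in\C_Ic$ for all real $s$ outside a discrete set. Therefore $F_0=pc+qIc$ with $p,q:\C\to\C$ entire, and
\[
N(F_0)=|c|^2(p+iq)(p-iq),\qquad N(F_1)=|c|^2(p+iq-1)(p-iq-1).
\]
The functions $p\pm iq$ omit $0$ and $1$. So they are constant, and again $F_0$ is constant.

For the last assertion, suppose that $V(f)\subset(\rho\B)^n$ for some $\rho>0$. For $x'\in A^{n-1}$, let $\Phi_{x'}$ be the complexification of $f(\cdot,x')$. By Lemma \ref{lem:sphere}, $N(\Phi_{x'})$ has no zeros in $\{|z|\geq\rho\}$. By the argument principle, its number of zeros does not depend on $x'$. This number is $0$ for large $x'$, so $V(f)=\emptyset$. The same applies to $f-c$ for every $c\in A$.
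\end{proof}

The ordered product $e^{x_1}e^{x_2}$ shows that one exception can occur.

\subsection{Generic functions are surjective}

Every finite jet of a complex entire function is also the jet of a function $c+e^P$ with $P$ a polynomial, which omits $c$. In the present setting the situation is the opposite.

\begin{proposition}\label{prop:generic}
Let $n\geq2$.
\begin{itemize}
\item[$(\mathrm{i})$] If $I\in\cS$, every entire function of the form $x_1+x_2I+(\text{terms of degree}\geq4)$ is surjective.
\item[$(\mathrm{ii})$] In the space of entire functions on $A^n$, with the topology of locally uniform convergence, there is an open dense set $\mathcal U$ such that $K_{12}(f-c)\not\equiv0$ for all $f\in\mathcal U$ and all $c\in A$. Every $f\in\mathcal U$ is surjective.
\end{itemize}
\end{proposition}
\begin{proof}
Let $a_{pq}$ be the coefficient of $x_1^px_2^q$ in $f$. For $c\neq a_{00}$, consider the equations
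\begin{equation}\label{eq:jet}
K_{12}(f-c)(0)=0,\qquad\partial_1K_{12}(f-c)(0)=0.
\end{equation}
They involve only $c$ and the $3$-jet of $f$ at $0$. By Corollary \ref{cor:flat}, they hold if $c$ is omitted.

In case (i) they read $\IM(Ic^{-2})=\IM(Ic^{-3})=0$. Then $c^{-2}$ and $c^{-3}$ lie in $\R I$, so their quotient $c$ is real. This contradicts $c^{-2}\in\R I$.

For (ii), let $E$ be the space of $3$-jets and $d:=\dim_\R A\geq4$. The first equation in \eqref{eq:jet} expresses $\IM(a_{11}(a_{00}-c)^{-1})$ in terms of $c$ and coefficients of lower degree. The second does the same for $\IM(a_{21}(a_{00}-c)^{-1})$. So \eqref{eq:jet} defines a semialgebraic subset of $E\times A$ of dimension $\dim E+d-2(d-1)<\dim E$. Its projection to $E$ is nowhere dense.

For $c=a_{00}$ and $a_{01}\neq0$, we have
\[
t^2K_{12}(f-c)(0,t,0,\ldots,0)\to-\IM(a_{10}a_{01}^{-1})\qquad\text{as }t\to0,
\]
and this limit is nonzero on an open dense subset of $E$. The map sending $f$ to its $3$-jet is continuous and open, so (ii) follows.
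\end{proof}

\section{Zero-free functions}\label{sec:class}

In this section $n\geq2$. Until Section \ref{sec:oct} we assume that $A=\HH$.

\subsection{Triangulations and products}

Label the vertices of a convex polygon $1,\ldots,n+1$ in cyclic order. The first $n$ vertices stand for the variables, and the last one for the coefficients. A \emph{chord} is a pair $(j,k)$ with $1\leq j<k\leq n+1$; sides are included. The chords $(j,l)$ and $(k,m)$ \emph{cross} if $j<k<l<m$. A \emph{triangulation} is a maximal set of pairwise noncrossing chords. There are $\frac1n\binom{2n-2}{n-1}$ triangulations.

\begin{definition}
A \emph{factor attached to $(j,k)$}, where $k\leq n$, is a function with complexification $e^{\psi(z_j,z_k)}$, where $\psi:\C^2\to\C$ is entire with real coefficients. A \emph{factor attached to $(j,n+1)$} is a zero-free entire function of $x_j$ alone.

Let $\T$ be a triangulation. A \emph{$\T$-product} is a slice product of factors, one attached to each chord of $\T$, in which those attached to the chords $(j,n+1)$ appear from left to right in order of decreasing $j$. The other factors are slice preserving, so their position is irrelevant. \bs
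\end{definition}

\begin{theorem}\label{thm:class}
An entire function $f:\HH^n\to\HH$ omits the value $c$ if and only if $f-c$ is a $\T$-product for some triangulation $\T$. For each $\T$, there is a $\T$-product that is not a $\T'$-product for any $\T'\neq\T$.
\end{theorem}

We take $c=0$, and give the proof in the next two subsections.

\subsection{Products have no zeros}

\begin{proposition}\label{prop:suff}
A $\T$-product has no zeros in $\HH^n$.
\end{proposition}
\begin{proof}
A factor attached to $(j,k)$ with $k\leq n$ has no zeros by Lemma \ref{lem:convex}(i), since for it $\nu_J=F_+F_-\neq0$. So no single factor has zeros.

For $(p,q)\in\T$, let $f_{pq}$ be the slice product, in the given order, of the factors attached to the chords $(j,k)\in\T$ with $p\leq j<k\leq q$. We prove by induction on $q-p$ that $f_{pq}$ has no zeros. The case $(p,q)=(1,n+1)$ is the statement, and the case $q=p+1$ has just been treated.

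Let $q>p+1$. There is $k$ with $p<k<q$ and $(p,k),(k,q)\in\T$. Then $f_{pq}=g\odot\varphi$, where $g:=f_{pk}\odot f_{kq}$ and $\varphi$ is attached to $(p,q)$. The function $f_{pk}$ has real coefficients and involves only $x_p,\ldots,x_k$, while $f_{kq}$ involves no variable before $x_k$. Hence $g(x)=f_{pk}(x)f_{kq}(x)$, and this is nonzero by induction.

Put $y:=g(x)^{-1}x_pg(x)$. If $q=n+1$ and $\varphi=\sum_rx_p^ra_r$, then
\begin{equation}\label{eq:wrap}
(g\odot\varphi)(x)=\sum_rx_p^r\,g(x)\,a_r=g(x)\,\varphi(y),
\end{equation}
as in the usual one variable product formula \cite{GSS}. If $q\leq n$, then $g$ and $\varphi=\sum_{r,s}x_p^rx_q^sa_{rs}$ have real coefficients, and
\[
(g\odot\varphi)(x)=\sum_{r,s}x_p^r\,g(x)\,x_q^sa_{rs}=g(x)\,\varphi(y,x_q).
\]
In both cases the value is nonzero.
\end{proof}

\subsection{Zero-free functions are products}

Let $f:\HH^n\to\HH$ be entire without zeros. By Lemma \ref{lem:sphere}, $N(F)$ has no zeros on $\C^n$. It is positive on $\R^n$, so $N(F)=e^{2h}$ for a unique entire function $h$ that is real on $\R^n$. Subscripts on $h$ denote partial derivatives. We have
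\[
\omega_k:=(\partial_kF)F^{-1}=h_k+b_k,\qquad\text{where }b_k:=\IM(\omega_k).
\]
By Corollary \ref{cor:flat},
\begin{equation}\label{eq:pair}
\partial_jb_k=0\quad\text{and}\quad\partial_j\omega_k=h_{jk}\qquad\text{for }j<k.
\end{equation}

\begin{lemma}\label{lem:cross}
If $j<k<l$, then $h_{jkl}=0$ and $h_{jl}\,b_k=0$. If $j<k<l<m$, then $h_{jl}\,h_{km}=0$.
\end{lemma}
\begin{proof}
Let $t\in\R^n$ and $X,Y\in\IM(\HH)$, and let $\varepsilon,\eta$ be real parameters. Replace the coordinate $t_l$ by $t_l+\varepsilon X$. Modulo $\varepsilon^2$, the value of $f$ at the new point is $F+\varepsilon X\partial_lF=(1+\varepsilon X\omega_l)F$, evaluated at $t$. Write $[a,b]:=ab-ba$. By \eqref{eq:pair},
\begin{align*}
(\partial_kf)f^{-1}&\equiv\omega_k+\varepsilon\big(h_{kl}X+[X\omega_l,\omega_k]\big),\\
\partial_j\big((\partial_kf)f^{-1}\big)&\equiv h_{jk}+\varepsilon\big(h_{jkl}X+h_{jl}[X,b_k]\big).
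\end{align*}
By \eqref{eq:flat}, the last expression is real. The vectors $X$ and $[X,b_k]$ are imaginary and orthogonal, so $h_{jkl}X=0$ and $h_{jl}[X,b_k]=0$ for all $X$. This gives the first two identities on $\R^n$, hence on $\C^n$.

Suppose now that neither $h_{jl}$ nor $h_{km}$ vanishes identically. By the first part, $b_k=b_l=0$. Replace also $t_m$ by $t_m+\eta Y$. Modulo $\varepsilon^2$ and $\eta^2$,
\begin{align*}
f&\equiv F+\varepsilon X\partial_lF+\eta Y\partial_mF+\varepsilon\eta XY\partial_l\partial_mF\\
&\equiv(1+\varepsilon h_lX)(1+\varepsilon\eta h_{lm}XY)(1+\eta Y\omega_m)F.
\end{align*}
Since $h_{klm}=0$ and $\omega_k=h_k$, it follows that
\[
(\partial_kf)f^{-1}\equiv h_k+\varepsilon h_{kl}X+\eta h_{km}Y+\varepsilon\eta\,h_lh_{km}[X,Y].
\]
Apply $\partial_j\IM$ and use $h_{jkl}=h_{jkm}=0$. By \eqref{eq:flat} we get $h_{jl}h_{km}[X,Y]=0$ on $\R^n$ for all $X,Y$, a contradiction.
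\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
One implication is Proposition \ref{prop:suff}. For the other, let $f$ have no zeros and put $G:=e^{-h}F$. Then $N(G)=1$ and $(\partial_kG)G^{-1}=b_k$.

By \eqref{eq:pair}, $b_n$ depends only on $z_n$. Hence, with $U_n(z_n):=G(0,\ldots,0,z_n)$, the map $G':=U_n^{-1}G$ does not depend on $z_n$, and $G'(0)=1$. For $k<n$, the map $(\partial_kG')G'^{-1}=U_n^{-1}b_kU_n$ is again independent of $z_1,\ldots,z_{k-1}$. Repeating the argument, we obtain
\begin{equation}\label{eq:split}
F=e^h\,U_n(z_n)\cdots U_1(z_1),
\end{equation}
where $U_k(\R)\subset\HH$, $N(U_k)=1$, and $U_k(0)=1$ for $k<n$. By Lemma \ref{lem:sphere}, each $U_k$ is the complexification of a zero-free function. Moreover, $b_k$ is conjugate to $(\partial_kU_k)U_k^{-1}$. So $U_k=1$ whenever $k<n$ and $b_k=0$.

Consider the set of chords
\[
\Gamma(f):=\{(j,k):j<k\leq n,\ h_{jk}\not\equiv0\}\cup\{(k,n+1):b_k\not\equiv0\}.
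\]
Lemma \ref{lem:cross} says that no two of them cross. Thus $\Gamma(f)$ is contained in a triangulation $\T$. The same lemma shows that each monomial in the Taylor series of $h$ involves at most two variables. If it involves both $z_j$ and $z_k$, with $j<k$, then $(j,k)\in\Gamma(f)$. The monomials involving at most one variable can be assigned to the sides $(j,j+1)$ with $j<n$, which belong to $\T$. Hence $h$ is a sum of functions $\psi_{jk}(z_j,z_k)$ with $(j,k)\in\T$, and \eqref{eq:split} exhibits $f$ as a $\T$-product.

Finally, every $\T'$-product $f$ satisfies $\Gamma(f)\subset\T'$. The $\T$-product whose factors have complexifications $e^{z_jz_k}$ and $e^{Iz_j}$, for a fixed $I\in\cS$, has $\Gamma(f)=\T$. This proves the last assertion.
\end{proof}

\begin{example}
The function with complexification $e^{z_1z_4+z_2z_3}$ has no zeros on $\HH^4$. For $F=e^{z_1z_3+z_2z_4}$ the two chords cross, so $f$ must vanish somewhere. Indeed, if $I,J\in\cS$ are orthogonal and $s,t\in\R$, then
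\[
f(sJ,tI,J,I)=e^{-t}\cosh s-e^t\sinh s.\quad\text{\bs}
\]
\end{example}

\subsection{The octonionic case}\label{sec:oct}

\begin{theorem}\label{thm:oct}
A slice preserving entire function $f:\oo^n\to\oo$ has no zeros if and only if $F=\pm e^h$, where $h$ is entire, real on $\R^n$, and satisfies
\begin{equation}\label{eq:oct}
h_{jkl}=0,\qquad h_{jl}\,h_{km}=0,\qquad h_{jp}\,h_{km}\,h_l=0
\end{equation}
for all $j<k<l$, all $j<k<l<m$ and all $j<k<l<m<p$, respectively.
\end{theorem}

Thus $e^{z_1z_5+z_2z_4+z_3}$ gives a function that has zeros on $\oo^5$ but none on $\HH^5$.

We need a lemma. Let $L_x$ denote left multiplication by $x$. A real linear map $T$ from a subspace of $\oo$ into $\oo$ is a \emph{similarity} if $|Ta|=\rho|a|$ for some constant $\rho>0$.

\begin{lemma}\label{lem:sim}
Let $e^{\psi(z,w)}=\sum_{r,s}c_{rs}z^rw^s$, where $\psi$ is entire with real coefficients. Let $x\in\C_J$ and $y\in\C_{J'}$. Let $T$ be either the identity of $\oo$ or a similarity defined on a plane $\C_{J'}a_0$. Then $T':=\sum_{r,s}c_{rs}L_x^rTL_y^s$ is a similarity on the same domain.
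\end{lemma}
\begin{proof}
Let $\C$ act on the target $\oo$ through $L_J$, and let $z,w\in\C$ correspond to $x,y$ under $i\mapsto J$ and $i\mapsto J'$. The maps $T_\pm:=\frac12(T\mp L_JTL_{J'})$ satisfy $T_\pm L_{J'}=\pm L_JT_\pm$. Hence
\[
T'=e^{\psi(z,w)}T_++e^{\psi(z,\overline w)}T_-.
\]
The vectors $Ta$ and $T(J'a)$ are orthogonal and have the same length. It follows that $T_-a$ is orthogonal to $T_+a$ and to $L_JT_+a$, and that for $a\neq0$
\[
|T'a|^2=\tfrac12|Ta|^2\big((1+\kappa)|e^{\psi(z,w)}|^2+(1-\kappa)|e^{\psi(z,\overline w)}|^2\big),
\]
where $\kappa:=\langle L_JTa,T(J'a)\rangle/|Ta|^2\in[-1,1]$. It remains to see that $\kappa$ does not depend on $a$. In the first case $\kappa=\langle J,J'\rangle$. In the second, the alternating form $\langle L_JTa,Tb\rangle$ is a multiple of the area form of the plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oct}]
Suppose that $f$ has no zeros. Restricting it to $\HH^n$ and applying Lemma \ref{lem:cross}, we get $F=\pm e^h$ and the first two identities in \eqref{eq:oct}. We take the positive sign. If the third identity fails, we may freeze variables at real values and assume that $n=5$ and $h_{15}h_{24}h_3\not\equiv0$. The second identity then gives $h_{13}=h_{35}=0$.

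Choose orthogonal $X,Y,Z\in\cS$ with $Z$ orthogonal to $XY$, and put $W:=X(YZ)$. Then $1,X,Y,Z,XY,XZ,YZ,W$ is an orthonormal basis of $\oo$, and $Z(XY)=W=-Y(XZ)$. Evaluate $f$ at $(t_1,t_2,t_3+\varepsilon X,t_4+\eta Y,t_5+\theta Z)$, with $t\in\R^5$. Modulo $\varepsilon^2,\eta^2,\theta^2$, the function $g:=e^{-h(t)}f$ equals
\[
1+\varepsilon h_3X+\eta h_4Y+\theta h_5Z+\varepsilon\eta\,uXY+\varepsilon\theta\,vXZ+\eta\theta\,wYZ+\varepsilon\eta\theta\,\sigma W,
\]
where
\[
u=h_3h_4+h_{34},\quad v=h_3h_5,\quad w=h_4h_5+h_{45},\quad\sigma=h_3h_4h_5+h_{34}h_5+h_3h_{45}.
\]
To the same order $N(g)\equiv1$, so $(\partial_2f)f^{-1}\equiv h_2+(\partial_2g)g^c$. Denote $\partial_2$ by a prime. The coefficient of $\varepsilon\eta\theta$ in $(\partial_2g)g^c$ is
\[
\big(\sigma'-(h_3'w-h_3w')+(h_4'v-h_4v')-(h_5'u-h_5u')\big)W=4h_3h_{24}h_5W,
\]
because $h_{34}'=h_{45}'=0$. Applying $\partial_1$ and using \eqref{eq:flat}, we find $h_3h_{24}h_{15}=0$, a contradiction.

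Conversely, let $F=e^h$ satisfy \eqref{eq:oct}. Discard the variables on which $h$ does not depend. By Lemma \ref{lem:sphere}, we may assume that at least two remain. Let $\Gamma$ consist of the chords $(j,k)$, $k\leq n$, with $k=j+1$ or $h_{jk}\not\equiv0$. No two of them cross, and $h=\sum_{(j,k)\in\Gamma}\psi_{jk}(z_j,z_k)$. Fix $x\in\oo^n$, with $x_k=\alpha_k+J_k\beta_k$. We prove that the operator $a\mapsto(f\odot a)(x)$ on $\oo$ is injective; taking $a=1$ then gives $f(x)\neq0$.

The maximal intervals $[p,q]$ with $(p,q)\in\Gamma$ cover $[1,n]$ and overlap only at endpoints. Our operator is the composition of the corresponding operators for these intervals. By the third identity in \eqref{eq:oct}, a chord of $\Gamma$ inside $[p,q]$ has the form $(j,j+1)$ or has $p$ or $q$ as an endpoint. It suffices to treat one such interval, which we rename $[1,n]$.

Let $S_k$ be the operator of the factor attached to $(k,k+1)$. By Lemma \ref{lem:sim}, it is a similarity of $\oo$. This settles $n=2$. For $n\geq3$, let $r$ be the largest $k<n$ with $(1,k)\in\Gamma$. Then $(k,n)\notin\Gamma$ for $1<k<r$. Attach the factor $1$ to the chords not in $\Gamma$, and fix $a\neq0$.

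For $r\leq k<n$, let $T_k$ be the operator of the product of all factors inside $[k,n]$. Then $T_{n-1}=S_{n-1}$. For $k\leq n-2$, the operator $T_k$ is obtained from $S_kT_{k+1}$ by the construction of Lemma \ref{lem:sim}, with $\psi=\psi_{kn}$. Hence $T_r$ is a similarity on the plane $\C_{J_n}a$.

The complexification of $(f\odot a)(\cdot,x_2,\ldots,x_n)$ is
\[
\Phi(z)=E_2(z)S_2E_3(z)\cdots S_{r-1}E_r(z)\,T_r\,E_n(z)\,a,
\]
where $E_k(z)$ is left multiplication by $P_{J_k}e^{\psi_{1k}(z,w_k)}+P_{-J_k}e^{\psi_{1k}(z,\overline w_k)}$ and $w_k=\alpha_k+i\beta_k$. This element is invertible, and $E_n(z)a$ lies in the complexification of $\C_{J_n}a$. So each operator in the formula multiplies $N$ by a nonzero number, and $N(\Phi)$ has no zeros. By Lemma \ref{lem:sphere}, $(f\odot a)(x)\neq0$.
\end{proof}

\section{Zero sets over the quaternions}\label{sec:rigid}

In this section $A=\HH$.

\subsection{Rigidity of the zero set}

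By the first equality in \eqref{eq:wrap}, the product $f\odot u$ vanishes on $V(f)$ whenever $u$ depends on $x_1$ only. As a rule, essentially no other function does.

\begin{theorem}\label{thm:rigid}
Let $f,g:\HH^n\to\HH$ be entire, with $K_{1k}(f)\not\equiv0$ for some $k\geq2$. If $g$ vanishes on $V(f)$, then $G=FQ$, where $Q$ is a meromorphic function of $z_1$ alone.
\end{theorem}
\begin{proof}
Identify $\HH_\C$ with the algebra of complex $2\times2$ matrices, so that $N=\det$. Let $\xi\in\C^2$ be a nonzero row vector. The real linear map $a\mapsto\xi a$ from $\HH$ to $\C^2$ is injective, hence bijective. So there is a unique $I_\xi\in\HH$ with $\xi I_\xi=i\xi$, and $I_\xi\in\cS$. If $\varphi$ is an entire function of one variable with complexification $\Phi$, then $\xi\Phi(\alpha+i\beta)=\xi\varphi(\alpha+I_\xi\beta)$. Therefore
\begin{equation}\label{eq:kernel}
\xi\,\Phi(\alpha+i\beta)=0\quad\text{if and only if}\quad\varphi(\alpha+I_\xi\beta)=0.
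\end{equation}

Put $Q:=F^{-1}G$. Let $O$ be the nonempty open set of points of $\R^n$ at which $f$ and $K_{1k}(f)$ are nonzero. Fix $t\in O$, freeze the variables other than $x_1,x_k$ at $t$, and take $D$ and $Z_w$ from Proposition \ref{prop:key}. The subscripts $\pm$ refer to $z_k=w$ and $z_k=\overline w$.

We first show that $\partial_kQ=0$. Let $w=\alpha+i\beta\in D\setminus\R$ and $z\in Z_w$, and let $J\in\cS$ satisfy $\nu_J(z,w)=0$. The matrix $\Phi_0:=P_JF_++P_{-J}F_-$ is singular, and it is nonzero because $P_J\Phi_0=P_JF_+$. Let $\xi$ span its left kernel, and set
\[
\chi:=\xi P_JF_+=-\xi P_{-J}F_-.
\]
We have $\chi\neq0$, since otherwise $\xi P_J=\xi P_{-J}=0$. By \eqref{eq:kernel} and the hypothesis on $g$,
\[
0=\xi(P_JG_++P_{-J}G_-)=\chi\,(Q_+-Q_-).
\]
From $P_JJ=iP_J$ we get $I_{\xi P_J}=J$. Two different choices of $J$ thus give two independent vectors $\chi$, and so $Q_+=Q_-$ on $Z_w$. Both sides are meromorphic in $z$ and $Z_w$ is uncountable, so they agree identically in $z$. Near $(t_1,t_k)$, the map $Q_+$ is holomorphic in $w$ and $Q_-$ is antiholomorphic. Hence $\partial_kQ(t)=0$. Since $t\in O$ was arbitrary, $Q$ does not depend on $z_k$.

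Now let $j\notin\{1,k\}$, and keep $w,z,J,\xi,\chi$ as above. For $X\in\HH$ and $\varepsilon\in\R$, freeze $x_k=\alpha+J\beta$, $x_j=t_j+\varepsilon X$, and $x_l=t_l$ for the other $l\geq2$. Let $\Phi_\varepsilon$ and $\Psi_\varepsilon$ be the complexifications of the functions of $x_1$ obtained in this way from $f$ and $g$. Then
\[
\Phi_\varepsilon=\Phi_0+\varepsilon\,(C_+\partial_jF_++C_-\partial_jF_-)+O(\varepsilon^2),
\]
where $C_\pm=XP_{\pm J}$ if $j<k$, and $C_\pm=P_{\pm J}X$ if $j>k$. The same formula holds for $g$. As $G=FQ$ and $Q$ does not depend on $z_k$, we have, uniformly near $z$,
\begin{equation}\label{eq:first}
\Psi_\varepsilon-\Phi_\varepsilon Q=\varepsilon\,(C_+F_++C_-F_-)\,\partial_jQ+O(\varepsilon^2).
\end{equation}

The function $\det\Phi_0$ vanishes at $z$. It does not vanish at $t_1$, by Lemma \ref{lem:sphere} and the choice of $D$. By Hurwitz's theorem, there are points $z_\varepsilon\to z$ and unit row vectors $\xi_\varepsilon$ with $\xi_\varepsilon\Phi_\varepsilon(z_\varepsilon)=0$. By \eqref{eq:kernel}, also $\xi_\varepsilon\Psi_\varepsilon(z_\varepsilon)=0$. Along a sequence $\varepsilon\to0$, the vectors $\xi_\varepsilon$ tend to a nonzero multiple of $\xi$. So \eqref{eq:first} gives
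\[
\xi\,(C_+F_++C_-F_-)\,\partial_jQ=0\qquad\text{at }z.
\]
This holds for all $X\in\HH$, hence for all $X\in\HH_\C$ by linearity.

The row vector in front of $\partial_jQ$ is nonzero for some $X$. Indeed, if $j<k$ it equals $\xi X\Phi_0$, and if $j>k$ it equals $\chi$ for $X=P_J$. Thus $N(\partial_jQ)$ vanishes for all $z\in Z_w$, and hence identically in $z$. At $z=t_1$ its value is $|\partial_jQ(t)|^2$. We conclude that $\partial_jQ=0$ on $O$, and therefore everywhere.
\end{proof}

\begin{remark}
Some hypothesis on $f$ is needed. For $f=x_1-x_2$ on $\HH^2$ we have $K_{12}(f)\equiv0$, and $f\odot u$ vanishes on $V(f)$ for every entire $u$ in two variables. \bs
\end{remark}

\begin{corollary}\label{cor:two}
Let $f$ belong to the open dense set $\mathcal U$ of Proposition \ref{prop:generic}, and let $c_0\neq c_1$ be quaternions. If an entire function $g$ agrees with $f$ on $f^{-1}(c_0)\cup f^{-1}(c_1)$, then $g=f$.
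\end{corollary}
\begin{proof}
By Theorem \ref{thm:rigid}, $G-c_r=(F-c_r)Q_r(z_1)$ for $r=0,1$. Applying $\partial_2$, we get $(\partial_2F)(Q_0-Q_1)=0$. Since $N(\partial_2F)\not\equiv0$, it follows that $Q_0=Q_1$. Subtracting the two equations gives $Q_0=1$.
\end{proof}

\subsection{A sharp theorem of Landau type}

The classical theorem of Landau bounds $|f'(0)|$ in terms of $f(0)$ for holomorphic functions on the disc that omit two values. In two quaternionic variables, a bound of this kind holds with one omitted value. Lemmas \ref{lem:sphere} and \ref{lem:convex} apply without change on $\B^2$. We write $\Im$ for the imaginary part of a complex number.

\begin{theorem}\label{thm:landau}
Let $f=\sum_{p,q}x_1^px_2^qa_{pq}$ be slice regular and without zeros on $\B^2\subset\HH^2$. Then
\[
\big|\IM\big(a_{11}a_{00}^{-1}-a_{01}a_{00}^{-1}a_{10}a_{00}^{-1}\big)\big|\leq\frac4\pi,
\]
and equality occurs for some $f$.
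\end{theorem}
\begin{proof}
The left-hand side is $|K_{12}(f)(0)|$. Put $C(w):=F(0,w)^{-1}$ and replace $F$ by $CF$. This conjugates $K_{12}(f)(0)$ by a quaternion, and by \eqref{eq:comp} it replaces $\nu_J$ by $\langle E,F_+F_-^c\rangle$, where $E:=C^c(1+iJ)\overline C$. We have $\overline E{}^c=E\neq0$ and $N(E)=0$. Hence $E=\rho(1+iJ')$ with $\rho\in\R\setminus\{0\}$ and $J'\in\cS$. By Lemma \ref{lem:convex}(i), the new function has no zeros either.

So we may assume that $F=1+z\varphi(w)+O(z^2)$, and then $K_{12}(f)(0)=\IM(\varphi'(0))$. Fix $J\in\cS$ and set $\varphi_J:=\langle J,\varphi\rangle$, a holomorphic function that is real on the real axis. We have
\[
\frac{\nu_J(z,w)}{\nu_{-J}(z,w)}=1-4z\,\Im\varphi_J(w)+O(z^2).
\]
By Lemma \ref{lem:convex}, this quotient omits $(-\infty,0]$ for $|z|<1$. The Schwarz lemma bounds its derivative at $z=0$ by $4$, so $|\Im\varphi_J|\leq1$ on the unit disc. The Schwarz lemma for a strip now gives $|\varphi_J'(0)|\leq4/\pi$. Since $J$ is arbitrary, the inequality follows.

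For sharpness, let $\Lambda(z):=\log\frac{1+z}{1-z}$, so that $|\Im\Lambda|<\pi/2$ on the unit disc. Take $F:=\exp(I\Lambda(z)\Lambda(w)/\pi)$ with $I\in\cS$. Then $K_{12}(f)(0)=4I/\pi$. Moreover,
\[
\nu_J=\cos\delta+i\langle I,J\rangle\sin\delta,\qquad\text{where }\delta:=\frac{2i}{\pi}\,\Lambda(z)\,\Im\Lambda(w).
\]
Thus $\nu_J$ is a convex combination of $e^{i\delta}$ and $e^{-i\delta}$. The real part of $\delta$ lies in $(-\pi/2,\pi/2)$, so both numbers lie in the right half-plane. Hence $f$ has no zeros on $\B^2$.
\end{proof}

\end{document}
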